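\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\TV}{\mathscr T(M,V)}
\newcommand{\D}{\mathrm{Diff}^0(M)}
\newcommand{\Aut}{\mathrm{Aut}}
\numberwithin{equation}{section}

\title{From Kuranishi to Teichm\"uller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G05, 58H05, 14D23}

\begin{document}

\begin{abstract}
We give a short proof of Meersseman's theorem that, near a K\"ahler point,
the Kuranishi stacks are \'etale with finite fibers over the Teichm\"uller
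stack. We also reprove that Kur=Teich at a generic K\"ahler point. Two
examples show that finiteness has to be understood fiberwise: the morphism
may fail to be proper, and it may fail to be separated. The first example is
a projective exceptional point.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a compact complex manifold $X_0$ and call $M$ the smooth manifold beneath
it. Two spaces describe the complex structures close to $X_0$. The Kuranishi
space is the base of the semi-universal deformation. The Teichm\"uller space
is the set of all complex structures on $M$ modulo isotopy. Catanese
\cite{Cat} asked when they agree locally, a property known as Kur=Teich.

Meersseman turned both spaces into stacks \cite{Stacks} and compared them in
\cite{KT}. His main result \cite[Theorem 6.2]{KT} says that, at a K\"ahler
point, the morphisms from the Kuranishi stacks $\mathscr A_0$ and
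$\mathscr A_1$ to the Teichm\"uller stack are finite \'etale. His second
result \cite[Theorem 6.5]{KT} says that the closure of the so-called
exceptional points is a strict analytic substack. Both are taken up again in
\cite{Geo}, and the first one is applied by Doan in \cite{Doan}. We reprove
them in Theorems \ref{main} and \ref{generic}.

The word ``finite'' needs care. The introduction of \cite{KT} opposes it to
having infinite fibers, whereas the proof given there asserts that every base
change is a finite covering. \emph{This stronger assertion is false.}
Proposition \ref{notproper} gives a projective threefold for which neither
morphism is proper, whatever neighborhood is chosen. Proposition
\ref{notseparated} shows that the fiber products need not be Hausdorff
either. What is true, and what we prove, is that the morphisms are
representable and \'etale, and that for a small Kuranishi ball their fibers
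are finite and uniformly bounded. Nothing is assumed on the automorphism
groups, nor on the singularities or nilpotents of the Kuranishi space. The
threefold is moreover an exceptional point. This solves
\cite[Problem 8.1]{KT} and disproves the conjecture of \cite{Geo} that no
K\"ahler point is exceptional.

The proof of the main theorem has two steps. Firstly, a Kuranishi groupoid is
\emph{open} in the Teichm\"uller groupoid. This alone makes each fiber
product the \'etal\'e space of a sheaf (Section \ref{etale}). Secondly, at a
K\"ahler point the Teichm\"uller groupoid is a relatively compact
semianalytic set, so the fibers of its source map have boundedly many
connected components (Section \ref{finite}). The first step replaces the
cocycle computation of \cite[\S 6]{KT}. The second replaces the study of
irreducible components and of their limit cycles in \cite[\S 5]{KT} by a
general theorem of Gabrielov, and it uses a K\"ahler form on $X_0$ only. For
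the second theorem, a Stein factorization and a dimension count take the
place of the foliated structure of the Kuranishi space.

Bounding the volume of graphs is the method of Fujiki \cite{Fujiki} and
Lieberman \cite{Lieberman}, and its use for this problem is due to
\cite{KT}. Using one closed form for all nearby complex structures is
Gromov's taming argument \cite{Gromov}. Section \ref{etale} is modelled on
the space of connected components of a smooth morphism \cite[(6.8)]{LMB}.
Finite stabilizers that disappear in a limit are classical in invariant
theory \cite{Luna}. Producing isotopies by moving the centers of a blow-up is
an idea found in Catanese and Liu \cite{CL}.

\section{The Teichm\"uller and Kuranishi stacks: basic facts}
\label{basic}

We recall the definitions of \cite[\S\S 2--4]{KT}. Analytic spaces are
complex and possibly non-reduced, stacks are taken for the Euclidean
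topology, and \'etale means locally an isomorphism. The spaces representing
fiber products of stacks are not required to be Hausdorff. We use freely the
standard theorems on holomorphic maps and constructible sets found in
\cite{Fischer,Loj}.

Let $X_0=(M,J_0)$ be connected of dimension $n$. A \emph{family} is a proper
smooth morphism with fibers diffeomorphic to $M$ and structural group reduced
to $\D$. Isomorphisms, of families or of single fibers, respect this
reduction. Families form the Teichm\"uller stack $\mathscr T(M)$. The
isotropy group of a point $X$ is $\Aut^1(X)=\Aut(X)\cap\D$. It is a complex
Lie group of dimension $h^0(X,\Theta)$, with identity component $\Aut^0(X)$.

\subsection{The Kuranishi family}
Let $\mathscr K\to K$ be the Kuranishi family of $X_0$. Its base is an
analytic subspace of a neighborhood of $0$ in $H^1(X_0,\Theta)$, and its
fibers $X_x=(M,J_x)$ depend continuously on $x$. Write $J\cdot f=f^*J$ and
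let $e$ be an exponential chart of $\D$ at the identity. By Kuranishi's
theorem \cite{Kur,Douady}, the map
\begin{equation}\label{slice}
(\xi,x)\in W\times K\longmapsto J_x\cdot e(\xi)\in V
\end{equation}
is an isomorphism onto a neighborhood $V$ of $J_0$ in the space of complex
structures. Here $W$ is an open neighborhood of $0$ in a complement to the
holomorphic vector fields. Moreover the family is complete at every point:
\begin{enumerate}
\item[(C)] Given a family $\X\to T$ and $\tau\in T$, every isomorphism
$\X_\tau\to X_x$ extends, over a neighborhood of $\tau$, to an isomorphism
$\X\to v^*\mathscr K$, where $v$ is a morphism to $K$ with $v(\tau)=x$.
\end{enumerate}

\subsection{The groupoids}
The open substack $\TV$ consists of the families all of whose fibers are
isomorphic to fibers of $\mathscr K$. It is presented by the groupoid
\[
R=\{(x,y,f)\mid x,y\in K,\ f\in\D,\ f:X_x\to X_y\text{ holomorphic}\},
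\]
called $\mathcal T_V$ in \cite{KT}. This is the analytic space representing
isomorphisms between pull-backs of $\mathscr K$, see \cite{Pourcin}. It
carries the $C^\infty$ topology. We write $s,t:R\to K$ for the source and
target maps, and often $f$ for $(x,y,f)$.

For $i=0,1$, the set $\mathcal D_i=\Aut^i(X_0)\circ e(W)$ is an open
neighborhood of $\Aut^i(X_0)$ in $\D$. Let $O_i\subset R$ be the open set of
arrows $f$ such that $f$ and $f^{-1}$ lie in
$\mathcal D_i$.\footnote{The condition on $f^{-1}$ is not written in
\cite{KT} and appears in \cite{Geo}. We use it only to make $\mathcal A_i$
visibly stable under inversion.} The finite composites of arrows of $O_i$
form a subgroupoid $\mathcal A_i$ of $R$. Its stackification
$\mathscr A_i=[K/\mathcal A_i]$ is a \emph{Kuranishi stack}. For us, a
subgroupoid always contains all the units.

\begin{lemma}\label{open}
\begin{enumerate}[\rm i)]
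\item The subgroupoids $\mathcal A_0$ and $\mathcal A_1$ are open in $R$.
\item If $H\subset R$ is an open subgroupoid and $f\in s^{-1}(x)$, then the
class $Hf$ is a union of connected components of $s^{-1}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $f=f_2f_1$. By (C), the map $s$ has a local section $\sigma$ through
$f_1$. An arrow $f'$ close to $f$ is the composite of $f_1'=\sigma(s(f'))$,
which is close to $f_1$, and of $f'(f_1')^{-1}$, which is close to $f_2$. So
the composite of two open sets is open.

ii) If $f'\in s^{-1}(x)$ is close to $f$, then $f'f^{-1}$ is close to a unit
and lies in $H$. The classes thus partition $s^{-1}(x)$ into open sets.
\end{proof}

\section{Open subgroupoids and \'etale morphisms}
\label{etale}

In this section $X_0$ need not be K\"ahler.

\begin{proposition}\label{etaleprop}
Let $H\subset R$ be an open subgroupoid and let $u:B\to\TV$ be given by a
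family $\X\to B$. Then $B\times_u[K/H]$ is an analytic space, \'etale over
$B$. If $\X_b\simeq X_x$, its fiber over $b$ is the set of classes $Hf$ in
$s^{-1}(x)$.
\end{proposition}

\begin{proof}
Given $g:T\to B$, call \emph{chart over $T$} a pair made of a morphism
$v:T\to K$ and an isomorphism $\phi:g^*\X\to v^*\mathscr K$. Two charts
determine a morphism $\phi'\phi^{-1}:T\to R$. Call them equivalent if it
factors through $H$, and let $P(T)$ be the set of classes. By definition, the
presheaf $P$ is equivalent to the fiber product of $B$ with the prestack of
$H\rightrightarrows K$. Stackification commutes with fiber products, so
$B\times_u[K/H]$ is the sheaf associated with $P$. Denote by $P_T$ the sheaf
it induces on the topological space $T$.

For $\tau\in T$, restricting charts to the point $\tau$ gives a map from the
stalk
\begin{equation}\label{stalk}
(P_T)_\tau\longrightarrow P(\{g(\tau)\}).
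\end{equation}
It is surjective by (C). It is injective because $H$ is an open subspace of
$R$: a morphism $T\to R$ which sends $\tau$ into $H$ factors through $H$ near
$\tau$, whether $T$ is reduced or not. The right-hand side of \eqref{stalk}
depends only on $g(\tau)$. Hence the pull-back map $g^{-1}P_B\to P_T$ is
bijective on stalks, and is an isomorphism.

Let $\Sigma\to B$ be the \'etal\'e space of $P_B$, endowed with the inverse
image of $\mathcal O_B$. It is an analytic space, \'etale over $B$. The
$B$-morphisms $T\to\Sigma$ are the sections of $g^{-1}P_B=P_T$, so $\Sigma$
represents the fiber product. Its fiber over $b$ is $P(\{b\})$, and an
isomorphism $\X_b\simeq X_x$ identifies the charts over $\{b\}$ with
$s^{-1}(x)$.
\end{proof}

\section{Finiteness in the K\"ahler case}
\label{finite}

We need three classical results.
\begin{enumerate}
\item[(B1)] The effective compact $n$-cycles in the fibers of a proper
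holomorphic map form a reduced analytic space, compatibly with base change up
to reduction. The set of pairs $(Z,z)$ with $z\in|Z|$ is analytic and proper
over it. The homology class of $Z$ is locally constant. See \cite{Barlet,BMag}.
\item[(B2)] A closed set of cycles with bounded volume and with supports in
a fixed compact set is compact \cite[\S 1]{Lieberman}.
\item[(G)] If $A$ is a relatively compact semianalytic subset of an analytic
space and $\varphi$ is an analytic map from that space to $\C^m$, then the
number of connected components of $A\cap\varphi^{-1}(x)$ is bounded
independently of $x$. See \cite{Gab} and \cite[Theorem 3.14]{BM}, applied to
finitely many local models covering $\overline A$.
\end{enumerate}

\begin{proposition}\label{compact}
Assume that $X_0$ is K\"ahler and $K$ is small enough. There are a reduced
analytic space $\Gamma$, a proper holomorphic map $p:\Gamma\to K\times K$ and
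a nowhere dense closed analytic set $S\subset\Gamma$ such that $R$ is
homeomorphic to $\Gamma\setminus S$, with $(s,t)$ corresponding to $p$.
\end{proposition}

\begin{proof}
Let $\mathscr C$ be the set of triples $(x,y,Z)$, where $Z$ is an effective
$n$-cycle of $X_x\times X_y$ homologous in $M\times M$ to the diagonal
$\Delta_M$. By (B1), it is an analytic space with a holomorphic projection
$p$ to $K\times K$.

\emph{The map $p$ is proper.} Let $\Omega$ be a K\"ahler form on
$X_0\times X_0$, and measure volumes in $M\times M$ with its metric. The form
$\Omega^n/n!$ is the volume form on every complex $n$-plane tangent to
$X_0\times X_0$. The Grassmann bundle is compact, so for $K$ small this form
is at least half the volume form on every complex $n$-plane tangent to any
$X_x\times X_y$. Hence
\[
\operatorname{Vol}(Z)\le\frac2{n!}\int_Z\Omega^n
=\frac2{n!}\int_{\Delta_M}\Omega^n ,
\]
and (B2) applies.

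\emph{The graphs form a Zariski open set.} Let $S\subset\mathscr C$ consist
of the cycles for which one of the projections $|Z|\to X_x$, $|Z|\to X_y$ has
a fiber of positive dimension. It is closed analytic, by semicontinuity of
fiber dimension on the set of pairs $(Z,z)$ and Remmert's proper mapping
theorem. Let $Z=\sum m_jZ_j$ lie outside $S$. Each $Z_j$ is finite over
$X_x$, of some degree $d_j\ge1$, and $\sum m_jd_j=1$ because $Z$ is
homologous to $\Delta_M$. So $Z$ is reduced and irreducible, and $Z\to X_x$
is finite of degree one onto a manifold, hence an isomorphism. The same holds
for $Z\to X_y$. Thus $Z\notin S$ if and only if $Z$ is the graph of a
biholomorphism.

If graphs converge to a graph as cycles, then their supports converge. The
maps therefore converge uniformly, and smoothly by the Cauchy estimates.
Conversely, smooth convergence of maps gives convergence of their graphs.
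Since $\D$ is open and closed in $\mathrm{Diff}(M)$, this identifies $R$ with
an open and closed subset of $\mathscr C\setminus S$. Its closure $\Gamma$ is
then a union of irreducible components of $\mathscr C$, and
$R=\Gamma\setminus S$. Replace $S$ with $S\cap\Gamma$.
\end{proof}

Call $K$ \emph{tame} if it is a relatively compact semianalytic open
neighborhood of $0$ in a Kuranishi space $K'$ to which Proposition
\ref{compact} applies. Every small enough ball centered at $0$ cuts out a
tame $K$.

\begin{corollary}\label{bound}
If $X_0$ is K\"ahler and $K$ is tame, the number of connected components of
$s^{-1}(x)$ is bounded independently of $x\in K$.
\end{corollary}

\begin{proof}
Take $\Gamma$, $p$ and $S$ for $K'$. Then $R=p^{-1}(K\times K)\setminus S$ is
semianalytic and relatively compact in $\Gamma$. Apply (G) to
$\mathrm{pr}_1\circ p$.
\end{proof}

\section{The Teichm\"uller stack near a K\"ahler point}
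\label{local}

The main theorem follows at once.

\begin{theorem}\label{main}
Let $X_0$ be K\"ahler and let $K$ be tame, for instance a small ball. Then
$\mathscr A_0\to\TV$ and $\mathscr A_1\to\TV$ are representable and \'etale,
with finite fibers. More precisely, there is an integer $d$ such that, for
$i=0,1$, for every analytic space $B$ and every $u:B\to\TV$,
\begin{enumerate}[\rm i)]
\item $B\times_u\mathscr A_i$ is an analytic space;
\item its projection to $B$ is \'etale and surjective, with at most $d$
points in each fiber.
\end{enumerate}
The same holds for $[K/H]$, for every open subgroupoid $H$ of $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{open} i), it suffices to treat an open subgroupoid $H$. By
Proposition \ref{etaleprop}, the fiber product is an analytic space, \'etale
over $B$, and each fiber is the nonempty set of classes $Hf$ in some
$s^{-1}(x)$. By Lemma \ref{open} ii), there are no more classes than
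connected components of $s^{-1}(x)$. Corollary \ref{bound} gives $d$.
\end{proof}

\begin{remark}
The Kuranishi stacks depend on the neighborhood, and \cite{KT} also chooses
it suitably. Tameness serves only to exclude a wild boundary. For an
arbitrary small $K$, the morphisms are still representable and \'etale, and
the bound holds for the open substack of $\mathscr A_i$ defined by any open
$U\Subset K$. Indeed, $U$ lies in a tame $K_1\Subset K$ cut out by finitely
many balls, and the theorem applies to the restriction of $\mathcal A_i$ to
$K_1$.
\end{remark}

We turn to Kur=Teich. Take $\Gamma$, $p$ and $S$ from Proposition
\ref{compact}; the elements of $S$ are the cycles called singular in
\cite{KT}. Following \cite[Definitions 5.4 and 6.4]{KT}, the point $X_0$ is
\emph{exceptional} if, for $K$ small, $\Gamma$ has an irreducible component
$\mathcal C$ such that some connected component of
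$\mathcal C\cap p^{-1}(0,0)$ lies in $S$. Let $\mathscr T^{\rm K}(M)$ be the
substack of K\"ahler points, which is open by the Kodaira--Spencer stability
theorem.

\begin{theorem}\label{generic}
\begin{enumerate}[\rm i)]
\item The closure $\mathscr E$ of the exceptional points is a nowhere dense
analytic substack of $\mathscr T^{\rm K}(M)$.
\item There is a nowhere dense closed analytic substack
$\mathscr F\supset\mathscr E$ of $\mathscr T^{\rm K}(M)$ with the following
property. If $X_0\notin\mathscr F$ and $W$ is fixed, then
$\mathscr A_1\to\TV$ is an isomorphism for all small enough $K$.
\end{enumerate}
\end{theorem}

Two more general results are used.
\begin{enumerate}
\item[(V)] Versality is open \cite{Flenner}. Hence, near any point $x$ of a
small $K$, the family $\mathscr K$ is the product of the Kuranishi family of
$X_x$ with a ball.
\item[(T)] Given a proper holomorphic map $N\to Y$ and a closed analytic set
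$N'\subset N$, there is a complex analytic stratification of $Y$ such that
the pair $(N,N')$ is topologically locally trivial over each stratum
\cite{Verdier}, \cite[Part I, \S\S 1.5--1.7]{GM}.
\end{enumerate}

\begin{proof}
Let $\nu:N\to\Gamma$ be the normalization and let
\[
N\xrightarrow{\ q\ }Y\xrightarrow{\ r\ }K\times K
\]
be the Stein factorization of $p\nu$. Thus $Y$ is normal, $r$ is finite, and
$q$ is proper and surjective with connected fibers. Put
$N^\circ=\nu^{-1}(R)$ and $N_z^\circ=N^\circ\cap q^{-1}(z)$. By (T), the sets
\[
Y_1=\{z\mid N^\circ_z\text{ is empty}\}\ \subset\
Y_2=\{z\mid N^\circ_z\text{ is empty or disconnected}\}
\]
are constructible. They are also nowhere dense. Indeed, a resolution of the
normal space $N$ still has connected fibers over $Y$. By Sard's theorem it is
a submersion over a dense open set. Over a smaller dense open set its fibers
meet the preimage of $N^\circ$, which is open and dense. There $N_z^\circ$ is
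the image of a connected manifold minus a proper analytic subset, so it is
nonempty and connected.

Let $L\subset K$ be the set where $x\mapsto h^0(X_x,\Theta)$ is not locally
constant. It is closed, analytic and nowhere dense by Grauert's
semicontinuity theorem. Set
\[
E=\{x\mid (x,x)\in r(Y_1)\},\qquad
F=L\cup\{x\mid (x,x)\in r(\overline{Y_2})\}.
\]
Then $E$ is constructible, and $\overline E\subset F$ are closed analytic.

\emph{Step 1: these sets are intrinsic.} The irreducible components of
$\Gamma$ correspond to the connected components of $Y$. For $K$ small, each
of the latter contains at most one point of $r^{-1}(0,0)$. So the nonempty
sets $\mathcal C\cap p^{-1}(0,0)$ are the connected sets $\nu(q^{-1}(z))$
with $r(z)=(0,0)$. Hence $X_0$ is exceptional if and only if $0\in E$. By
(V), the spaces $\Gamma,S,N,Y$ over a neighborhood of $(x,x)$ are the
products of those of $X_x$ with two balls. Thus $E$, $\overline E$ and $F$
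are, near $x$, the products of those of $X_x$ with a ball. It follows that
$E$ is the set of exceptional points of $K$, and that the sets $\overline E$
and $F$ define reduced analytic substacks $\mathscr E\subset\mathscr F$.

\emph{Step 2: if $0\notin L$ and $K$ is small, then $q|_{N^\circ}$ is open
and $\dim Y\le\dim_0K$.} We may assume that $h^0(X_x,\Theta)=h$ for all $x$
and that $\dim K=\dim_0K$. The nonempty fibers of $R\to K\times K$ are
translates of groups $\Aut^1(X_x)$, so they have pure dimension $h$. Hence
the local fiber dimension of $q|_{N^\circ}$ is at most $h$, with equality on
the dense set where $\nu$ is an isomorphism. By semicontinuity it is $h$
everywhere. As $Y$ is normal, Remmert's open mapping theorem shows that
$q|_{N^\circ}$ is open. Moreover $\dim Y=\dim N-h$.

The Kodaira--Spencer map of $\mathscr K$ at $0$ is injective, so the Zariski
tangent space of $s^{-1}(0)$ at the unit is $H^0(X_0,\Theta)$. By
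semicontinuity, after shrinking $K$, every $s^{-1}(y)$ has dimension at most
$h$ at its unit. Composition with an arrow $f:X_x\to X_y$ identifies this
germ with the germ of $s^{-1}(x)$ at $f$. So all the fibers of $s$ have
dimension at most $h$, and $\dim N=\dim R\le\dim_0K+h$.

\emph{Step 3: $F$ is nowhere dense.} Otherwise $F$ has an interior point
outside $L$, and by Step 1 we may take it as base point. By Step 2,
$\dim_0F\le\dim\overline{Y_2}<\dim_0K$. This is a contradiction, and i) is
proved.

\emph{Step 4: Kur=Teich if $0\notin F$.} For $z\in r^{-1}(0,0)$, the set
$\nu(N_z^\circ)$ is nonempty and contained in $\Aut^1(X_0)\subset O_1$. By
Step 2, the set $q(\nu^{-1}(O_1))\setminus\overline{Y_2}$ is therefore an
open neighborhood of $r^{-1}(0,0)$. Since $r$ is finite, it is the whole of
$Y$ once $K$ is small enough. Every arrow of $R$ then lies in a set
$\nu(N_z^\circ)$ which is connected, is contained in a fiber of $s$, and
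meets $O_1$. By Lemma \ref{open}, this set is contained in $\mathcal A_1$. So
$\mathcal A_1=R$.
\end{proof}

\begin{remark}
In \cite{KT}, Kur=Teich is identified with being non-exceptional. In that
sense its Corollary 6.6 restates part i). Part ii) concerns an actual
isomorphism of stacks, and we do not claim that $\mathscr F$ can be taken
equal to $\mathscr E$.
\end{remark}

\section{Two projective examples}
\label{examples}

This section is not used above. It shows that Theorem \ref{main} cannot be
upgraded to a statement about finite coverings.

Both examples are blow-ups of a smooth quadric $Q$ along disjoint linear
subspaces. On such a blow-up, an element of $\Aut^1$ acts trivially on the
Picard group. It therefore preserves each exceptional divisor and the system
of hyperplane sections. So it comes from a projective transformation which
preserves $Q$ and each center.

\begin{proposition}\label{notproper}
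Let $X_0$ be the blow-up of a smooth quadric $Q\subset\PP^4$ at five general
points of a singular hyperplane section. For every $V$, the morphisms
$\mathscr A_0\to\TV$ and $\mathscr A_1\to\TV$ are not proper. The point $X_0$
is exceptional.
\end{proposition}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the bilinear form defining $Q$. The hyperplane
is $\PP(v^\perp)$ with $\langle v,v\rangle=0$. The five points are smooth
points of the section and form a projective frame of the hyperplane.

\emph{The group $\Aut^1(X_0)$ is trivial.} An element of it fixes the frame,
so it is given by a similitude $g$ equal to the identity on $v^\perp$. The
form is nonzero on $v^\perp$, so $g$ is an isometry. Write
$g(a)=a+\langle a,v\rangle w$. Pairing with $v^\perp$ shows that $w=cv$ for
some $c\in\C$. Then
$\langle ga,ga\rangle=\langle a,a\rangle+2c\langle a,v\rangle^2$, so $c=0$.

\emph{Nearby groups are not trivial.} Deform $v$ to $v_\tau$, non-isotropic
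for $\tau\ne0$. By transversality the five points move holomorphically in
$Q\cap\PP(v_\tau^\perp)$. Blowing them up gives a deformation
$\widetilde Q_\tau$ of $X_0$. Fix $\tau\neq0$ and choose coordinates with
\[
Q=\{a_1b_1+a_2b_2=z^2\},\qquad \PP(v_\tau^\perp)=\{z=0\}.
\]
The reflection $z\mapsto-z$ lifts to the blow-up of any five distinct points
of the surface $Q\cap\{z=0\}$. In particular it gives an involution
$\iota_\tau$ of $\widetilde Q_\tau$. These configurations of points form a
connected manifold. By Ehresmann's theorem, if one of the lifts is isotopic
to the identity, then all of them are. Now the reflection is the value at
$\lambda=-1$ of the action $[a:b:z]\mapsto[\lambda a:\lambda^{-1}b:z]$ of
$\C^*$, which fixes the line $\{b=0,\ z=0\}$ pointwise. When the five points
are on this line, the whole action lifts. Hence
$\iota_\tau\in\Aut^1(\widetilde Q_\tau)$.

Since $\Aut^1(X_0)$ is trivial, $\mathcal D_0=\mathcal D_1=e(W)$. By the
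injectivity of \eqref{slice}, the open set $O_i$ consists of the units. So
$\mathscr A_i=K$, and its base change by $K\to\TV$ is $s:R\to K$. By (C), the
$\iota_\tau$ give arrows of $R$ whose source and target tend to $0$ with
$\tau$. If $s$ were proper, they would accumulate at an element of
$\Aut^1(X_0)$, that is at a unit. This is impossible, since they lie outside
the open set of units.

Finally, the units form an open and closed subset of $\Gamma$. Its complement
is a union of irreducible components and contains the $\iota_\tau$. It meets
$p^{-1}(0,0)$ because $p$ is proper, and it does so inside $S$ because
$\Aut^1(X_0)$ is trivial. So $X_0$ is exceptional.
\end{proof}

\begin{proposition}\label{notseparated}
There is a projective manifold $X_0$ such that, for every $V$, some fiber
product $B\times_u\mathscr A_0$ with $B$ a disk is not Hausdorff.
\end{proposition}

\begin{proof}
Endow $\C^2$ and $\C^4$ with symplectic forms. Their tensor product is
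symmetric, and the orthogonal sum $(\C^2\otimes\C^4)\oplus\C$ defines a
smooth quadric $Q\subset\PP^8$. Take a basis $w_1,\dots,w_4$ of $\C^4$ with
$w_1$ orthogonal to $w_2$, and put $w_5=w_1+\dots+w_4$. For $|\tau|<1$, the
planes
\[
\C^2\otimes w_j\quad(1\le j\le5),\qquad
\{a\otimes w_1+m_\tau a\otimes w_2\mid a\in\C^2\},\quad
m_\tau=\begin{pmatrix}1&1\\ \tau&1\end{pmatrix},
\]
define six disjoint lines of $Q$. Let $\widetilde Q_\tau$ be their blow-up
and let $X_0=\widetilde Q_0$.

A projective transformation preserving $Q$ and the first five lines preserves
both summands. Normalized to be $1$ on the second, it is $g\otimes1$ on the
first, with $g\in\mathrm{SL}_2(\C)$. It preserves the sixth line exactly when
$g$ commutes with $m_\tau$, that is when $g$ lies in
\[
G_\tau=\left\{\begin{pmatrix}\alpha&\beta\\ \tau\beta&\alpha\end{pmatrix}
\ \middle|\ \alpha^2-\tau\beta^2=1\right\}.
\]
So $\Aut^0(\widetilde Q_\tau)$ is the identity component of $G_\tau$. We have
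$G_\tau\simeq\C^*$ for $\tau\ne0$ and $G_0\simeq\{\pm1\}\times\C$. Thus
$g=-1$ defines an involution $\iota$ of the family which lies in
$\Aut^0(\widetilde Q_\tau)$ exactly when $\tau\neq0$. By continuity it is
isotopic to the identity on every fiber.

Take a chart $(v,\phi)$ over a small disk $B$, equal to the identity at $0$.
By Lemma \ref{open}, the sections of $B\times_u\mathscr A_0$ defined by
$(v,\phi)$ and $(v,\phi\iota)$ agree for $\tau\ne0$. They differ at $0$.
Indeed, an arrow $\gamma\circ e(\xi):X_x\to X_0$ of $O_0$, with
$\gamma\in\Aut^0(X_0)$, satisfies $J_x=J_0\cdot e(\xi)$. So $x=0$ and $\xi=0$
by \eqref{slice}. By induction, every arrow of $\mathcal A_0$ with target $0$
lies in $\Aut^0(X_0)$, and $\iota$ does not. Two sections of a Hausdorff
space over $B$ cannot differ at $0$ only.
\end{proof}

\section{Open Problems}

Theorem \ref{generic} leaves some room between $\mathscr E$ and $\mathscr F$.

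\begin{problem}
Is $\mathscr A_1\to\TV$ an isomorphism, for suitable small $V$, at every
K\"ahler point outside $\mathscr E$?
\end{problem}

The exceptional point of Proposition \ref{notproper} has dimension three.

\begin{problem}
Is there an exceptional K\"ahler surface?
\end{problem}

\end{document}
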